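\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\bpn}{BP\langle n\rangle}
\newcommand{\vtor}{\mathbf{tors}_{v_n}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\title[The Gysin sequence and $\bpn$-cohomology]{The Gysin sequence and the
$\bpn$-cohomology of elementary abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brown-Peterson theory; Gysin sequence; Milnor primitive; elementary
abelian group}
\subjclass[2020]{55N20; 55N22; 20J06}

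\begin{document}

\begin{abstract}
A short proof is given of Powell's theorem describing the $\bpn$-cohomology of
an elementary abelian $p$-group, for all primes, heights and ranks.

The proof is an induction on the rank, using the Gysin sequence and the leading
term of the $p$-series. The exactness property of the Milnor derivations on
which the original proof rests is obtained as a corollary.
\end{abstract}
\maketitle

\section{Introduction}

The classifying space of an elementary abelian $p$-group $V$ is an iterated
circle bundle over a product of copies of $\mathbb{C}P^\infty$. Its complex
oriented cohomology can therefore be approached through Gysin sequences, in
which the Euler class is the $p$-series $[p](x)$. If multiplication by this
series is injective at each stage, the answer is a power series ring modulo
$p$-series. This is the case for Brown-Peterson theory, where the result is due
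to Landweber \cite{Lan}.

For Wilson's truncated theories $\bpn$ \cite{Wil}, injectivity fails in large
rank. Strickland \cite{Str} carried out the Gysin induction for rank at most
$n+1$ and determined the torsion which appears in rank $n+1$. At height one,
arbitrary rank is covered by work on connective $K$-theory (see
\cite{Ossa,BG}). The general case was settled by Powell \cite[Theorem
7.8]{Pow}. He showed that the $v_n$-torsion $\vtor\subset\bpn^*(BV)$ is
isomorphic to the image of the product $Q_0\ldots Q_n$ of Milnor derivations in
mod-$p$ cohomology, and that there is a short exact sequence
\[
0\to L_n\to\big(\bpn^*\cotimes_{BP^*}BP^*(BV)\big)\oplus\vtor\to\bpn^*(BV)\to0,
\]
where $L_n$ is the polynomial part of that image. The full statement is Theorem
\ref{thm:main} below.

Powell's proof has two main inputs. One is a vanishing theorem for multi-Koszul
complexes, modelled on Margolis's freeness criterion \cite{Mar}. The other is a
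bound on the torsion in odd degrees, which comes from Wilson's unstable
splitting theorem, Strickland's calculation and a Noetherian argument. These are
fed into a general criterion \cite[Theorem 6.1]{Pow}, proved by ascending
induction on $n$; descending inductions then treat the base change and $L_n$.

This paper proves the theorem without either input and without the general
criterion, by continuing the Gysin induction past the point where injectivity
fails. The idea is that the classes killed by the leading coefficient of
$[p](x)$ are iterated Bocksteins, and so are killed by all of its coefficients.
The kernel of $[p](x)$ and the leading terms of its multiples can then be read
off. The description of these classes is supplied by the inductive hypothesis
for the theory in which the leading coefficient has been coned off. The
multi-Koszul theorem is recovered at the end (Corollary \ref{cor:koszul}).

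The closest precedent for the method is \cite[Section 5]{Str}, where the leading
term of $[p](x)$ and the quotients of $\bpn$ are used to prove injectivity in
low rank. Induction on the rank is also the method of \cite{JW,Han} in
$BP$-homology. The decomposition into Chern classes and iterated Bocksteins,
which serves here as the inductive hypothesis, was discovered by Powell. So was
the use of the triviality of the torsion to obtain injectivity after base change
\cite[Section 4.2]{Pow}.

\bigskip
{\bf Organization of the paper:}
Section \ref{sect:prelim} recalls the Bockstein and Gysin sequences. The
induction occupies Section \ref{sect:induction}, and the theorem is deduced in
Section \ref{sect:structure}.

\section{Preliminaries}
\label{sect:prelim}

Throughout, $p$ is any prime, $MU$ is localized at $p$, cohomology is unreduced
and elements are homogeneous.

\subsection{Quotients of $BP$}

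We work in the derived category of $MU$-modules \cite{EKMM}, with the
conventions of \cite[Section 3]{Str}. Thus $BP$ is the quotient of $MU$ by a
regular sequence, $v_0=p$, and the generators $v_i$ of $BP^*$ satisfy
\begin{equation}
\label{eqn:pseries}
[p](x)\equiv v_mx^{p^m}\mod(v_0,\ldots,v_{m-1},x^{p^m+1}).
\end{equation}
All coefficients of $[p](x)$ lie in the ideal $\mm=(v_0,v_1,\ldots)$. Lift the
$v_i$ to $MU^*$ and, for a finite set $I\subset\nat$, put
\[
E_I:=BP\wedge\bigwedge_{i\notin I}MU/v_i,
\qquad\text{so that}\quad E_I^*=BP^*/(v_i\mid i\notin I),
\]
the smash products being over $MU$. Then $E_{\{0,\ldots,n\}}=\bpn$ and
$E_\emptyset=H\field_p$. A non-zero element $y\in MU^*$ acts as zero on $MU/y$
\cite[Lemma 3.2]{StrMU}, so the action of $MU^*$ on $E_I^*(X)$ factors through
$E_I^*$. No product on $E_I$ is required.

For $i\in I$, the smash factor $MU/v_i$ of $E_{I\setminus i}$ gives a cofibre
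sequence
\begin{equation}
\label{eqn:bockstein}
\Sigma^{2p^i-2}E_I\xrightarrow{\ v_i\ }E_I\xrightarrow{\ \rho\ }
E_{I\setminus i}\xrightarrow{\ q_i\ }\Sigma^{2p^i-1}E_I.
\end{equation}
Maps belonging to different indices involve different smash factors, hence
commute up to sign. Composing the maps $\rho$ gives the \emph{reduction}
$E_I^*(X)\to H\field_p^*(X)$, written $a\mapsto\overline a$. Composing the maps
$q_i$, for $i\in I$, gives the \emph{iterated Bockstein}
\[
q_I:H\field_p^*(X)\to E_I^*(X),
\]
which is independent of their order up to sign. (Degree shifts are omitted from
now on, and $q_\emptyset$ is the identity.) The Bockstein of the factor $MU/v_i$
of $H\field_p$ is the Milnor derivation $Q_i$, up to sign \cite[Section 3]{Str}.
Hence
\begin{equation}
\label{eqn:milnor}
\overline{q_ia}=\pm Q_i\overline a\qquad\text{for }a\in E_{I\setminus i}^*(X).
\end{equation}

\subsection{The Gysin sequence}

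For a graded module $M$, let $M[[x]]$ be the graded module of power series in a
variable of degree two. The \emph{leading term} of a non-zero series is its
non-zero term of least exponent.

For an $MU$-module $E$ and a space $X$, one has
$E^*(X\times\mathbb{C}P^\infty)=E^*(X)[[x]]$. The space $B\zed/p$ is the circle
bundle over $\mathbb{C}P^\infty$ with Euler class $f:=[p](x)$, so there is a
long exact sequence
\begin{equation}
\label{eqn:gysin}
\cdots\xrightarrow{\ f\ }E^*(X)[[x]]\xrightarrow{\ \pi\ }E^*(X\times B\zed/p)
\xrightarrow{\ \tau\ }E^*(X)[[x]]\xrightarrow{\ f\ }\cdots.
\end{equation}
The Thom class is defined over $MU$. The sequence is therefore natural, up to
sign, for maps of $MU$-modules, which act on power series coefficient by
coefficient. In particular this applies to the reduction and to $q_I$. For
$E=H\field_p$, the series $f$ acts as zero, so that $\pi$ is injective and
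$\tau$ is surjective.

\section{Induction on the rank}
\label{sect:induction}

This section contains the main argument, which treats all the theories $E_I$
together.

\begin{nota}
For $V=(\zed/p)^d$ and $I\subset\nat$ finite, put
\[
A_I(V):=E_I^*(BV),\qquad
R_I(V):=E_I^*[[x_1,\ldots,x_d]]/\big([p](x_1),\ldots,[p](x_d)\big).
\]
The map $BV\to(\mathbb{C}P^\infty)^d$ induces $R_I(V)\to A_I(V)$; let $P_I(V)$
be its image. Let $T_I(V)\subset A_I(V)$ be the image of $q_I$. The group $V$ is
omitted when it is understood.
\end{nota}

The definitions and the $MU^*$-linearity of $q_I$ give, for $i\in I$,
\begin{equation}
\label{eqn:formal}
\mm T_I=0,\qquad\rho P_I=P_{I\setminus i},\qquad q_iT_{I\setminus i}=T_I,
\qquad T_\emptyset=A_\emptyset.
\end{equation}

\begin{lem}
\label{lem:kernel}
If $i\in I$ and $A_{I\setminus i}=P_{I\setminus i}+T_{I\setminus i}$, then the
kernel of $v_i$ on $A_I$ is $T_I$.
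\end{lem}

\begin{proof}
By \eqref{eqn:bockstein} and \eqref{eqn:formal}, the kernel is
$q_iA_{I\setminus i}=q_i\rho P_I+q_iT_{I\setminus i}=T_I$.
\end{proof}

\begin{prop}
\label{prop:induction}
For $V=(\zed/p)^d$ and every finite set $I\subset\nat$:
\begin{enumerate}
\item[(a)] the map $R_I\to A_I$ is injective;
\item[(b)] $A_I=P_I+T_I$;
\item[(c)] the reduction is injective on $T_I$.
\end{enumerate}
Consequently, by Lemma \ref{lem:kernel}, $T_I=\Ker(v_i:A_I\to A_I)$ for each
$i\in I$.
\end{prop}

\begin{proof}
Statements (b) and (c) are trivial for $I=\emptyset$. If $d=0$, then
$A_I=R_I=E_I^*$, and $T_I=0$ for $I\neq\emptyset$ since $\mm T_I=0$. This starts
the induction.

Let $V=W\times\zed/p$ and suppose that the proposition holds for $W$ and all
finite sets. Fix $I$, write $A,P,T$ for $A_I(W),P_I(W),T_I(W)$, and consider
\eqref{eqn:gysin} with $X=BW$. Since $\mm T=0$, the series $f$ annihilates
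$T[[x]]$.

\smallskip
(a) We have $A[[x]]=P[[x]]+T[[x]]$, hence $fA[[x]]=fP[[x]]$. As $P\cong R_I(W)$,
the map in question is a composite of injections:
\[
R_I(V)\cong P[[x]]/fP[[x]]\hookrightarrow A[[x]]/fA[[x]]
\stackrel{\pi}{\hookrightarrow}A_I(V).
\]

For the remaining statements, suppose that $I\neq\emptyset$ and put $m=\min I$,
$n=\max I$. By \eqref{eqn:pseries}, the leading term of $f$ over $E_I^*$ is
$v_mx^{p^m}$. The kernel of $v_m$ on $A$ is $T$, which is killed by $f$.
Therefore:
\begin{itemize}
\item[$(*)$] if $g\in A[[x]]$ is not in $T[[x]]$, and $ax^k$ is its first term
with $a\notin T$, then $fg$ is non-zero, with leading term $v_ma\,x^{k+p^m}$.
\end{itemize}

\smallskip
(b) By $(*)$, the image of $\tau$ is $\Ker f=T[[x]]$. This is already the image
of $T_I(V)$, because $\tau q_I=\pm q_I\tau$ and $\tau$ is surjective in mod-$p$
cohomology. Thus
\[
A_I(V)=\pi\big(P[[x]]\big)+\pi\big(T[[x]]\big)+T_I(V).
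\]
The first summand is $P_I(V)$. The second lies in the third, by naturality of
$q_I$.

\smallskip
(c) Let $z\in T_I(V)$ with $\overline z=0$. The coefficients of $\tau z$ lie in
$T$ and reduce to zero, so $\tau z=0$ and $z=\pi g$ for some $g\in A[[x]]$.
Since $\pi$ is injective in mod-$p$ cohomology and $v_nz=0$,
\begin{equation}
\label{eqn:g}
\overline g=0\qquad\text{and}\qquad v_ng\in fA[[x]].
\end{equation}
We show by long division that \eqref{eqn:g} implies $g\in fA[[x]]$, so that
$z=0$.

Suppose that $g\neq0$ and let $ax^k$ be its leading term. As $a\neq0$ and
$\overline a=0$, statement (c) for $W$ gives $a\notin T$, that is, $v_na\neq0$.
So $v_na\,x^k$ is the leading term of an element of $fA[[x]]$, and $(*)$ yields
\[
k\geq p^m\qquad\text{and}\qquad v_na\in v_mA.
\]
Hence $\rho a\in A_{I\setminus m}(W)$ is killed by $v_n$. It follows that $\rho
a\in T_{I\setminus m}(W)$: by the inductive hypothesis if $n\neq m$, and because
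$I\setminus m$ is empty if $n=m$. Since $\rho a$ reduces to zero, statement (c)
for $W$ and $I\setminus m$ gives $\rho a=0$. Thus $a=v_mb$ for some $b\in A$.

The series $g-f\cdot bx^{k-p^m}$ again satisfies \eqref{eqn:g} and is divisible
by $x^{k+1}$. Repeating the step produces a finite or infinite sequence of
monomials $bx^{k-p^m}$ with strictly increasing exponents. Their sum $h\in
A[[x]]$ satisfies $g=fh$.
\end{proof}

\section{The structure theorem}
\label{sect:structure}

\subsection{The reduction to mod-$p$ cohomology}

Fix $V=(\zed/p)^d$ and write
\[
\Psi:=P_\emptyset=\field_p[x_1,\ldots,x_d]\subset H\field_p^*(BV).
\]
This is the subalgebra generated by the Bocksteins of the classes of degree one;
for $p=2$, it consists of the squares.

\begin{prop}
\label{prop:reduction}
For $I\subset\nat$ finite, the reduction $A_I\to H\field_p^*(BV)$ has image
$\bigcap_{i\in I}\Ker Q_i$ and kernel $\mm A_I$. The preimage of $\Psi$ is
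$P_I$.
\end{prop}

\begin{proof}
Proposition \ref{prop:induction}(b) gives $\mm A_I=\mm P_I$ for every $I$. The
first assertion is clear for $I=\emptyset$; suppose that it holds for
$J=I\setminus i$, where $i\in I$.

For $b\in A_J$, the class $q_ib$ lies in $\Ker v_i=T_I$ and reduces to $\pm
Q_i\overline b$. By Proposition \ref{prop:induction}(c), $b$ therefore lifts to
$A_I$ if and only if $Q_i\overline b=0$. This identifies the image. The kernel
contains $\mm A_I$. Conversely, if $\overline a=0$, then $\rho a\in\mm
P_J=\rho(\mm P_I)$, so that $a\in\mm P_I+v_iA_I=\mm A_I$.

The last assertion holds because $P_I$ maps onto $\Psi$ and contains the kernel.
\end{proof}

\subsection{The presentation of $\bpn^*(BV)$}

Landweber's theorem \cite{Lan} states that
\[
BP^*(BV)=BP^*[[x_1,\ldots,x_d]]/\big([p](x_1),\ldots,[p](x_d)\big).
\]
Base change is understood in the completed sense, so that it is applied to the
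coefficients of these power series (see Remark \ref{rem:completion}). Thus
\[
\bpn^*\cotimes_{BP^*}BP^*(BV)=R_{\{0,\ldots,n\}}(V),
\]
and $BP\to\bpn$ induces the map of Proposition \ref{prop:induction}(a).

\begin{thm}[{Powell \cite[Theorem 7.8]{Pow}}]
\label{thm:main}
Let $V$ be an elementary abelian $p$-group of rank $d$ and let $n\in\nat$. Write
$\vtor\subset\bpn^*(BV)$ for the submodule of elements killed by a power of
$v_n$, and put $R:=\bpn^*\cotimes_{BP^*}BP^*(BV)$.
\begin{enumerate}
\item
The module $\vtor$ equals $\Img(q_n\ldots q_0)$ and is annihilated by
$(p,v_1,\ldots,v_n)$. The reduction maps it isomorphically onto $\Img(Q_0\ldots
Q_n)\subset H\field_p^*(BV)$, and
$\bpn^{\mathrm{odd}}(BV)\cong\Img(Q_0\ldots Q_n)^{\mathrm{odd}}$.
\item
The reduction induces an isomorphism
\[
\field_p\otimes_{\bpn^*}\bpn^*(BV)\cong\bigcap_{i=0}^n\Ker Q_i.
\]
\item
The map $R\to\bpn^*(BV)$ is injective, and is bijective if $d\leq n+1$. For
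every $d$ it is an isomorphism modulo $v_n$-torsion, so that
\[
R[v_n^{-1}]\cong\bpn^*(BV)[v_n^{-1}].
\]
\item
Reduction and localization define an injection
\[
\bpn^*(BV)\hookrightarrow H\field_p^*(BV)\oplus R[v_n^{-1}].
\]
\item
There is a short exact sequence
\[
0\to L_n\to R\oplus\vtor\to\bpn^*(BV)\to0,
\]
with $L_n\cong\Psi\cap\Img(Q_0\ldots Q_n)$.
\end{enumerate}
The same statements hold in reduced cohomology, with $\Psi$ replaced by its
augmentation ideal.
\end{thm}

\begin{proof}
Take $I=\{0,\ldots,n\}$ and write $A,P,T$ for $A_I(V),P_I(V),T_I(V)$. By
Proposition \ref{prop:induction}, $R\cong P$, $A=P+T$, and the reduction is
injective on $T=\Ker v_n$.

(1) If $v_n^2z=0$, then $v_nz$ lies in $T$ and reduces to zero, so $v_nz=0$.
Hence $\vtor=T$. This is killed by $\mm$, and its reduction is $\Img(Q_0\ldots
Q_n)$ by \eqref{eqn:milnor}. As $P$ is concentrated in even degrees,
$A^{\mathrm{odd}}=T^{\mathrm{odd}}$.

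(2) This is contained in Proposition \ref{prop:reduction}.

(3) The map is injective and its cokernel is a quotient of $T$, so only the
statement for $d\leq n+1$ remains. The $\Psi$-module $H\field_p^*(BV)$ is free
on the square-free monomials in classes $u_1,\ldots,u_d$ of degree one. Each
$Q_i$ is a $\Psi$-linear derivation with $Q_iu_k=x_k^{p^i}\in\Psi$, so it lowers
the length of these monomials by one. If $d\leq n+1$, it follows that
$\Img(Q_0\ldots Q_n)\subset\Psi$. Then $T\subset P$ by Proposition
\ref{prop:reduction}, and $A=P$.

(4) The kernel of localization is $\vtor=T$, on which the reduction is
injective.

(5) The sum map $P\oplus T\to A$ is surjective, with kernel isomorphic to $P\cap
T$. By Proposition \ref{prop:reduction}, $P\cap T=\{t\in T\mid\overline
t\in\Psi\}$. By (1), this is isomorphic to $\Psi\cap\Img(Q_0\ldots Q_n)$.

All these maps respect the splitting given by the base point of $BV$, and the
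summand $\bpn^*$ has no $v_n$-torsion. Discarding the cohomology of the point
gives the reduced statements.
\end{proof}

\begin{rem}
\label{rem:completion}
The completion is not displayed in the notation of \cite{Pow}, but it is needed
for injectivity in (3). The class $y=\sum_{i>n}v_ix^{p^i-1}\in BP^0(B\zed/p)$
maps to zero in $\bpn^0(B\zed/p)$. For each $k>n$, its image in
$R_{\{k\}}(\zed/p)$ is $v_kx^{p^k-1}\neq0$, so
$y\notin(v_{n+1},\ldots,v_{k-1})BP^*(B\zed/p)$. Hence $1\otimes y\neq0$ in the
uncompleted tensor product.
\end{rem}

\begin{rem}
The proof applies unchanged to $E_I$, for any finite set $I$ and any $n\in I$.
The products and intersections are then indexed by $I$, and the bound in (3)
becomes $d\leq|I|$. This includes connective Morava $K$-theory ($I=\{n\}$) and
its integral version ($I=\{0,n\}$), extensions which are indicated in the
introduction of \cite{Pow}.
\end{rem}

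The algebraic input of the original proof, \cite[Theorem 7.2 and Proposition
7.4]{Pow}, now follows from the topology.

\begin{cor}
\label{cor:koszul}
For every finite set $I\subset\nat$, the following holds in $H\field_p^*(BV)$:
\[
\bigcap_{i\in I}\Ker Q_i=\Psi+\Img\Big(\prod_{i\in I}Q_i\Big).
\]
\end{cor}

\begin{proof}
Apply the reduction to $A_I=P_I+T_I$, and use Proposition \ref{prop:reduction}
and \eqref{eqn:milnor}.
\end{proof}

\end{document}
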